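\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\Ql}{\bar{\mathbb Q}_\ell}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\FT}{\operatorname{FT}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Hom}{\operatorname{Hom}}

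\begin{document}
\title{Optimal Weil bounds and optimal stratifications for character sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article we show that the true size of an arbitrary family of character sums over finite fields can be found by an algorithm. The family may depend on field elements, on an additive character and on any number of multiplicative characters, and all finite fields are treated at once. The algorithm divides the parameters into finitely many cells. On each cell it finds an exponent which is valid everywhere and is attained on a positive proportion of the cell over infinitely many fields. The proof combines Mellin transforms of perverse sheaves with high moments and a finiteness lemma of Faltings. We deduce that the best asymptotic constant is an algebraic number, computable to any precision. Whether the bound with this constant holds without an error term is undecidable.
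\end{abstract}

\maketitle

\section{Introduction}
Let $k$ be a finite field with $q$ elements and characteristic $p$, and put $\psi_k(z)=\exp(2\pi i\Tr_{k/\bF_p}(z)/p)$. The classical estimates for Gauss, Jacobi and Kloosterman sums have two features: (1) outside an explicit set of degenerate parameters the sum is $O(q^{w/2})$, uniformly in $k$, and (2) the exponent $w$ cannot be lowered.

A general family is given by a closed subscheme $X\subset\bA^m\times\bA^l$ over $\bZ$ and integer polynomials $f,g_1,\dots,g_r$. A \emph{parameter} is a tuple $\omega=(k,x,a,\chi)$, where $k$ is a finite field, $x\in k^m$, $a\in k^\times$, and $\chi=(\chi_1,\dots,\chi_r)$ consists of characters of $k^\times$, extended by $\chi_i(0)=0$. Put
\begin{equation}\label{sum}
S_X(\omega)=\sum_{y\in k^l,\ (x,y)\in X(k)}\psi_k(af(x,y))\prod_{i=1}^r\chi_i(g_i(x,y)).
\end{equation}
By a \emph{character sum} $S$ we mean an integral linear combination of such functions. Thus a sum minus its expected main term is again a character sum. So are the hypergeometric functions over finite fields \cite{FLRST}, once denominators are cleared. The two features above lead to the following problems.

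\begin{problem}\label{P1}
Given $S$, find the least $w$ such that $S=O(q^{w/2})$, and find the best constant.
\end{problem}

The answer is often dictated by a few degenerate parameters, so one wants more.

\begin{problem}\label{P2}
Given $S$ and $w$, find an explicit set of parameters, of the least possible dimension, outside which $S=O(q^{w/2})$.
\end{problem}

The search for the best estimate is among the opening questions of Katz's lectures \cite[\S1.5]{K1}, where it is noted that for fixed $p$ the best exponent is an integer, by Deligne's theorem \cite{D2}. It has been determined under nondegeneracy hypotheses, for instance in \cite{AS,DL}. Problem \ref{P2} is the subject of stratification theorems. For additive parameters these are due to Katz--Laumon \cite{KL} and Fouvry--Katz \cite{FK}; see \cite{BKW} for a recent account. For multiplicative characters they come from the work of Gabber--Loeser \cite{GL}, Katz \cite{K4} and Forey--Fres\'an--Kowalski \cite{FFK}. These theorems bound the exceptional sets, but do not say which strata a given sum really needs. On the algorithmic side, the zeta function of one variety over one finite field can be computed (see \cite[\S8]{PTvL}). We know of no published procedure for either problem when the field and the characters vary.

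We solve both problems in the algorithmic sense, with no hypothesis on $S$. For $\nu\in\bZ^r$ put $\chi^\nu=\prod\chi_i^{\nu_i}$. A \emph{cell} $\Omega=\Omega(V,\Lambda,\Sigma)$ is the set of parameters satisfying
\[
(x,a)\in V(k),\qquad \chi^\nu=1\ \ (\nu\in\Lambda),\qquad \chi^\nu\neq1\ \ (\nu\in\Sigma).
\]
Here $\Lambda\subset\bZ^r$ is a subgroup, $\Sigma\subset\bZ^r$ is finite, and $V$ is a locally closed subscheme of $\bA^m\times\Gm$ over $\bZ$. We require that $V=V_0\times\Gm$ (the cell is \emph{split}) or that $V$ lies over a single prime (the cell is \emph{vertical}). We write $\Omega(k)$ for the parameters in $\Omega$ with field $k$.

\begin{thm}[see Theorem \ref{main}]\label{A}
There is an algorithm which, given a character sum $S$, returns a constant $B$, a partition of the set of all parameters into finitely many cells $\Omega_i$, and numbers $d_i\in\bZ$, $w_i\in\bZ\cup\{-\infty\}$, with the following properties.
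\begin{enumerate}
\item We have $|\Omega_i(k)|=O(q^{d_i})$, and $|S|\le Bq^{w_i/2}$ on $\Omega_i$.
\item If $w_i\ne-\infty$, there are a prime $p$, a number $c>0$ and infinitely many fields $k$ of characteristic $p$ such that $|S|\ge cq^{w_i/2}$ for at least $cq^{d_i}$ elements of $\Omega_i(k)$. If $\Omega_i$ is not vertical, there are infinitely many such primes.
\end{enumerate}
\end{thm}

In particular one can decide whether a family has square-root cancellation, for all parameters or for generic ones (Corollary \ref{dimension}). In (2), the proportion cannot be taken close to $1$, as $\#\{y:y^2=x\}$ shows. Nor can one ask for almost all primes, as $2-\#\{y:y^2=-1\}$ shows. The degenerate value $w_i=-\infty$ means that $S=0$ on $\Omega_i$; compare the question of Hales \cite{Ha} on testing the equality of motives.

Our second result concerns the constant.

\begin{thm}[see Theorems \ref{constant} and \ref{undecidable}]\label{B}
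Let $\Omega$ be a cell, for example the set of all parameters, on which $S$ is not identically zero. Let $w$ be the optimal exponent of $S$ on $\Omega$. Then
\[
C(S,\Omega)=\limsup_{q\to\infty}\ \max_{\omega\in\Omega(\bF_q)}|S(\omega)|\,q^{-w/2}
\]
is an algebraic number, and an algorithm computes it to any given precision. No algorithm decides whether $|S|\le C(S,\Omega)q^{w/2}$ holds on all of $\Omega$.
\end{thm}

The proof of Theorem \ref{A} has two parts. The first finds the largest exponent on a given cell. One sufficiently high moment of $S$ determines this exponent exactly, and that moment is a combination of point counts with no parameters. Faltings's lemma \cite{F} then reduces the question to finitely many primes. The idea of combining moments with the integrality of weights goes back to Hooley \cite{Ho}. The second part finds an open piece of the cell on which the largest exponent is attained on a positive proportion. There we write $S$ as a Mellin transform. We use the cleanness argument of Gabber and Loeser \cite{GL}, in a form which is effective and uniform in $p$, followed by a Plancherel argument of the kind used in \cite{K4,FFK}. Theorem \ref{B} comes from applying the first part to polynomials in the values of $S$ over extension fields.

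Three limitations should be mentioned. We give no bound on the running time. The lower bounds use extension fields, and we make no claim of optimality over prime fields alone. Finally, the algorithm approximates $C(S,\Omega)$ but does not certify its minimal polynomial.

Section 2 fixes notation and recalls facts on weights. In Section 3 we compute the exponent on a cell. Section 4 studies Mellin transforms. We prove Theorem \ref{A} in Section 5 and Theorem \ref{B} in Section 6.

\section{Notations}

\subsection{Character sums}
Let $k_n$ be the extension of $k$ of degree $n$. For $\omega=(k,x,a,\chi)$ put $\omega^{(n)}=(k_n,x,a,\chi\circ\Nm)$. Since the norm is surjective, every cell is stable under $\omega\mapsto\omega^{(n)}$. After adding a variable inverse to $\prod g_i$, we always assume in \eqref{sum} that $g=(g_1,\dots,g_r)$ maps $X$ to $\Gm^r$.

Character sums are closed under products and complex conjugation. They include $q$, the indicator of $x\in V_0(k)$ for $V_0$ locally closed, and
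\[
(q-1)\,\mathbf 1[\chi^\nu=1]=\sum_{y\in k^\times}\chi^\nu(y).
\]
They are closed under summation over a coordinate of $x$, over $a$, and over $\chi_i$, because
\[
\sum_{a\ne0}\psi_k(af)=q\,\mathbf 1[f=0]-1,\qquad \sum_{\chi_i}\chi_i(g_i)=(q-1)\,\mathbf 1[g_i=1].
\]
All these operations are effective.

\begin{lemma}\label{extension}
For $j\ge1$ one can compute $R_j\in\bZ[t]$, nonzero at every prime power, and an expression of $\omega\mapsto R_j(q)S(\omega^{(j)})$ as a character sum.
\end{lemma}
\begin{proof}
For a monic $u\in k[t]$ of degree $j$ put $A=k[t]/(u)$. In the basis $1,t,\dots,t^{j-1}$, the multiplication, trace and norm of $A$ are given by integer polynomials in the coordinates and the coefficients of $u$. Hence
\[
\sum_{y\in A^l,\ (x,y)\in X(A)}\psi_k(a\Tr f(x,y))\,\chi(\Nm g(x,y))
\]
is a character sum in $(u,\omega)$. For $u$ irreducible it equals $S_X(\omega^{(j)})$. Multiply it by
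\[
\mathbf 1[\operatorname{disc}u\ne0]\prod_{i=2}^j\big(\#\{z\in A:z^2=z\}-2^i\big),
\]
which is a nonzero constant times the indicator of irreducibility, and sum over $u$. The number of irreducible $u$ is positive and is a polynomial in $q$.
\end{proof}

\subsection{Weights}
By the trace formula, for every $\omega$ there is a unique divisor $D(\omega)=\sum m_\alpha[\alpha]$ on $\bC^\times$ such that
\[
S(\omega^{(n)})=\sum m_\alpha\alpha^n\qquad(n\ge1).
\]
By \cite{D2}, each $\alpha$ has absolute value $q^{w/2}$ for an integer $w$, its weight, lying between $0$ and twice the number of summation variables. Katz \cite[Theorem 12]{K2} bounds the sum of the Betti numbers attached to \eqref{sum} explicitly in terms of the number of variables and the number and degrees of the polynomials. So one can compute an integer $B$ with $\sum|m_\alpha|\le B$ for all $\omega$. It follows that $D(\omega)$ can be computed from $S(\omega^{(1)}),\dots,S(\omega^{(2B)})$.

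Let $w(S,\omega)$ be the largest weight in $D(\omega)$, or $-\infty$ if $D(\omega)=0$. If $w=w(S,\omega)$ is finite, then
\begin{equation}\label{growth}
|S(\omega^{(n)})|\le Bq^{nw/2},\qquad \limsup_{n\to\infty}|S(\omega^{(n)})|\,q^{-nw/2}\ge1 .
\end{equation}
For the second inequality, the Ces\`aro mean of $|S(\omega^{(n)})|^2q^{-nw}$ is the sum of the $m_\alpha^2$ over the $\alpha$ of weight $w$. Let $w(S,\Omega)$ be the maximum of $w(S,\omega)$ over a cell $\Omega$, and $w_p(S,\Omega)$ the maximum over its parameters of characteristic $p$. By \eqref{growth}, $w(S,\Omega)$ is the optimal exponent of $S$ on $\Omega$.

\subsection{Sheaves}\label{sheaves}
Over a finite field $k$ we fix $\ell\ne p$ and identify $\Ql$ with $\bC$. Functors are derived, $t_K$ is the trace function of a complex $K$, and $\cL_\psi$, $\cL_\chi$ are the Artin--Schreier and Kummer sheaves. A \emph{constituent} of $K$ is a simple subquotient of a perverse cohomology sheaf of $K$. A \emph{geometric constituent} is a constituent over $\bar k$. We use four standard facts.

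(S1) A simple mixed perverse sheaf is pure. Over $\bar k$, a pure complex is a direct sum of shifts of simple perverse sheaves \cite[5.3.4, 5.3.8, 5.4.5]{BBD}.

(S2) The Fourier transform $\FT$ along a factor $\bA^1$ is a $t$-exact equivalence. It sends pure complexes of weight $W$ to pure complexes of weight $W+1$ \cite{KL}.

(S3) The Euler characteristic $\operatorname{Eu}$ of a complex on a torus over $\bar k$ does not change under twisting by a Kummer sheaf (Deligne, see \cite{I}).

(S4) If $P,P'$ are perverse and pure of weight $W$ on $Z$, and $Q=q^n$, then
\[
Q^{-W}\sum_{z\in Z(k_n)}t_P(z)\overline{t_{P'}(z)}=\Tr\big(\Fr^n,\Hom_{\bar k}(P,P')^\vee\big)+O(Q^{-1/2}).
\]
The eigenvalues on the right have absolute value at most $1$, and the implied constant is $\dim H_c^*(Z_{\bar k},P\otimes\mathbb DP')$. Indeed $t_{\mathbb DP'}=Q^{-W}\overline{t_{P'}}$ by \cite[Lemma 1.8.1]{K3}, and $H^i_c(Z_{\bar k},P\otimes\mathbb DP')=\operatorname{Ext}^{-i}_{\bar k}(P,P')^\vee$ has weights at most $i$ and vanishes for $i>0$.

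\section{Models and the exponent on a cell}
In this section we show that $w(S,\Omega)$ is computable (Theorem \ref{exponent}). We start with a d\'evissage which will be used again in Section 4.

\subsection{Models}
Let $U$ be an integral affine scheme of finite type over $\bZ$, and let $T=\Gm^r$. A \emph{model} over $U$ is a smooth projective $U$-scheme $\bar Y$ with a morphism $(f,g):\bar Y\to\bP^1\times(\bP^1)^r$, such that the complement of
\[
Y=(f,g)^{-1}(\bA^1\times T)
\]
is a relative strict normal crossings divisor $E$, possibly empty. Thus $Y$ is proper over $U\times\bA^1\times T$.

A finite set of models \emph{generates} the smallest class of schemes over $U\times\bA^1\times T$ which contains $\emptyset$ and the schemes $Y$, and obeys two rules.
\begin{enumerate}
\item[(i)] If $Z'\subset Z$ is a closed subscheme and two of $Z$, $Z'$, $Z-Z'$ are in the class, so is the third.
\item[(ii)] If $Z'\to Z$ is finite, \'etale and surjective and $Z'$ is in the class, so is $Z$.
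\end{enumerate}

\begin{lemma}\label{models}
Let $X_1,\dots,X_s$ be quasi-projective $U$-schemes with maps $(f,g)$ to $\bA^1\times T$. One can compute a dense affine open subscheme of $U$, smooth over $\bZ$ or over $\bF_p$, and finitely many models over it which generate the $X_j$. In characteristic $p$ we allow the $X_j$ to be first pulled back along a power of the Frobenius of $U$. If $f=0$ on the $X_j$, one can take $f=0$ on the models.
\end{lemma}
\begin{proof}
First work over the perfect closure of the function field of $U$, with one scheme $X$, by induction on $\dim X$. By (i) we may assume that $X$ is integral. Choose a projective compactification $\bar X$ to which $(f,g)$ extends. By de Jong's theorem \cite[Theorem 4.1]{dJ} there is a generically \'etale alteration $\bar Y\to\bar X$ such that $\bar Y$ is a model. It is finite \'etale over a dense open $X^\circ\subset X$, with preimage $Y^\circ\subset Y$. The induction hypothesis applies to $Y-Y^\circ$ and $X-X^\circ$. The rules then give $Y^\circ$, $X^\circ$ and $X$ in turn.

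This derivation involves finitely many schemes and morphisms. It therefore spreads out over a dense open subscheme of $U$, after a Frobenius pullback in characteristic $p$. Such a derivation is described by finitely many polynomials, and each property required of it is witnessed by finitely many polynomial identities. An exhaustive search finds one.
\end{proof}

\subsection{Point counts}
Let $M(k)=\sum c_j\#X_j(k)$, with $c_j\in\bZ$ and $X_j$ affine of finite type over $\bZ$. Let $W_p$ be the largest weight in the divisor of $M$ at $\bF_p$.

\begin{prop}\label{counts}
One can compute $N\geq1$ and $W_\infty\in\bZ\cup\{-\infty\}$ such that $W_p\le W_\infty$ for all $p\nmid N$, with equality for infinitely many $p$.
\end{prop}
\begin{proof}
Apply Lemma \ref{models} with $U=\operatorname{Spec}\bZ$, $r=0$ and $f=0$. We get an integer $N$, which we take even, and smooth projective schemes over $\bZ[1/N]$ which generate the $X_j$. Consider the following property of $\pi:Z\to\operatorname{Spec}\bZ[1/N]$: the sheaves $R^i\pi_!\bQ_2$ are lisse, and their irreducible subquotients are pure. It holds for smooth projective schemes and is preserved by (i) and (ii). So it holds for the $X_j$.

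Put $\Gamma=\pi_1(\operatorname{Spec}\bZ[1/N])$. Let $\rho$ be the direct sum of the Jordan--H\"older factors of all these sheaves for the $X_j$. By \cite{K2} its dimension is at most a computable number $B'$. Grouping the factors by weight gives virtual characters $\tau_w$ of $\Gamma$. For $p\nmid N$, the part of weight $w$ of $M(\bF_{p^n})$ is $\tau_w(\Fr_p^n)$. Let $W_\infty$ be the largest $w$ with $\tau_w\ne0$. Then $W_p\le W_\infty$, with equality whenever $\tau_{W_\infty}(\Fr_p)\ne0$. By Chebotarev's theorem, equality holds infinitely often.

To compute $W_\infty$ we follow \cite[proof of Satz 5]{F}. By the Hermite--Minkowski theorem one can list the Galois number fields of degree at most $2^{B'^2}$ which are unramified outside $N$. Find a nonempty finite set $\Pi$ of primes not dividing $N$ whose Frobenius classes cover the Galois group of each of these fields. The $\bZ_2$-span $R$ of $\rho(\Gamma)$ is an algebra, free of rank at most $B'^2$. The image of $\Gamma$ in $(R/2R)^\times$ is therefore one of these Galois groups. By Nakayama's lemma, the images of the conjugates of the $\Fr_p$, $p\in\Pi$, span $R$. Each $\tau_w$ extends to a linear form on $R$. So if $\tau_w\neq0$, then $\tau_w(\Fr_p)\ne0$ for some $p\in\Pi$. Hence $W_\infty=\max_{p\in\Pi}W_p$, which is computable.
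\end{proof}

\subsection{Moments}

\begin{thm}\label{exponent}
Let $S$ be a character sum and $\Omega$ a cell.
\begin{enumerate}
\item For each $p$ one can compute $w_p(S,\Omega)$.
\item If $\Omega$ is split, one can compute $N$ and $w_\infty$ such that $w_p(S,\Omega)\le w_\infty$ for $p\nmid N$, with equality for infinitely many $p$.
\item One can compute $w(S,\Omega)$.
\end{enumerate}
\end{thm}
\begin{proof}
Suppose $\Omega$ is defined using $s$ conditions on $\chi$. Put $b=m+r+2$, so that $|\Omega(k)|\le q^{b-1}$, and put
\[
M(k)=(q-1)^s\sum_{\omega\in\Omega(k)}|S(\omega)|^{2b}.
\]
By \S2.1, $M$ is an explicit integral combination of sums $\sum_{y\in Z(k)}\psi_k(F(y))$ with no parameters. Hence its largest weight $W_p$ at $\bF_p$ is computable. If $\Omega$ is split, the sum over $a$ removes $\psi_k$, and $M$ is a combination of point counts.

Write $w_p=w_p(S,\Omega)$. If $w_p=-\infty$ then $W_p=-\infty$. Otherwise $M(k)\le B^{2b}q^{s+b-1+bw_p}$ in characteristic $p$. Choose $\omega\in\Omega$ of characteristic $p$ and weight $w_p$. All terms of $M$ are nonnegative, so \eqref{growth} for $\omega$ gives $M(k)\gg q^{s+bw_p}$ for infinitely many $k$ of characteristic $p$. Applying \eqref{growth} to $M$, we obtain
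\[
2bw_p\le W_p-2s\le 2bw_p+2b-2,\qquad\text{that is,}\qquad w_p=\Big\lfloor\frac{W_p-2s}{2b}\Big\rfloor .
\]
This proves (1), and (2) follows from Proposition \ref{counts}. For a vertical cell, (3) is (1). For a split cell, $w(S,\Omega)$ is the maximum of $w_\infty$ and the $w_p$ with $p\mid N$.
\end{proof}

\section{Mellin transforms of adapted complexes}
In this section we single out complexes whose Mellin transform has its largest size on a positive proportion of the parameters (Proposition \ref{key}). We then construct such complexes from models (Proposition \ref{adapted}).

\subsection{Adapted complexes}
Let $V$ be smooth of pure dimension $d$ over a finite field $k$. Let $T=\Gm^r$, and write $\pr$ for the projection along $T$. Fix a finite set $\Sigma\subset\bZ^r-\{0\}$. A character $\chi$ of $T(k_n)$ is \emph{regular} if $\chi^\nu\ne1$ for all $\nu\in\Sigma$. A \emph{regular pair} over $k_n$ is a pair $(v,\chi)$ with $v\in V(k_n)$ and $\chi$ regular. We write $Q=q^n$.

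\begin{definition}
A mixed complex $K$ on $V\times T$ is \emph{adapted} to $\Sigma$ if, for every constituent $P$ of $K$, of weight $W$ say, and every regular $\chi$, we have
\[
\pr_!(P\otimes\cL_\chi)=\mathcal F[d]
\]
with $\mathcal F$ lisse and pure of weight $W-d$. We allow $\mathcal F=0$.
\end{definition}

Let $t$ be an integral combination of trace functions of adapted complexes. Its Mellin transform is $\hat t(v,\chi)=\sum_{u\in T(k_n)}t(v,u)\chi(u)$. The following statement is proved in \S\ref{proof of key}.

\begin{prop}\label{key}
Suppose $\hat t$ is nonzero at some regular pair. Then there are $w\in\bZ$ and $c>0$ such that
\begin{enumerate}
\item $\hat t=O(Q^{w/2})$ on regular pairs;
\item for infinitely many $n$, we have $|\hat t|\ge cQ^{w/2}$ for at least $cQ^{d+r}$ regular pairs over $k_n$.
\end{enumerate}
\end{prop}

\subsection{Construction of adapted complexes}\label{construction}
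Let $h:X\to U\times\bA^1\times T$ be generated by models as in Lemma \ref{models}. Let $\Sigma$ contain every nonzero vector $\operatorname{ord}_{E_i}(g)$, where $E_i$ runs over the components of the boundary divisors of the models. We consider two cases.
\begin{enumerate}
\item[(a)] $U$ is smooth over $\bZ$, and the orders of the poles of $f$ along the $E_i$ are invertible on $U$. Put $V=U\times\Gm$.
\item[(b)] $U$ is smooth over $\bF_p$, and $f=0$ on $X$ and on the models. Put $V=U$, and identify $U\times\{0\}\times T$ with $V\times T$.
\end{enumerate}
Now base change to a finite field $k$.

\begin{prop}\label{adapted}
Let $K$ be a mixed complex which over $\bar k$ is a direct summand of $h_!\Ql$. In case (a), the restriction of $\FT(K)$ to $V\times T$ is adapted to $\Sigma$. In case (b), $K$ is adapted to $\Sigma$.
\end{prop}
\begin{proof}
We treat case (a). Fix a regular $\chi$, and consider two properties of a complex $P$ on $(U\times\bA^1\times T)_{\bar k}$.
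\begin{enumerate}
\item[($\alpha$)] The natural map $\pr_!(P\otimes\cL_\chi)\to\pr_*(P\otimes\cL_\chi)$ is an isomorphism.
\item[($\beta$)] The cohomology sheaves of $\FT(\pr_!(P\otimes\cL_\chi))$ are lisse on $V$.
\end{enumerate}
We first check them when $P$ is the direct image of the constant sheaf on $Y$, for a model $\bar Y$.

The open set $\{f\ne\infty\}\subset\bar Y$ is proper over $U\times\bA^1$. A component $E_i$ which meets it is mapped to the boundary of $T$, so $\operatorname{ord}_{E_i}(g)\in\Sigma$. Hence $g^*\cL_\chi$ has nontrivial tame monodromy along $E_i$. Its $!$- and $*$-extensions to $\{f\neq\infty\}$ therefore agree \cite[Sommes trig., 1.19.1]{D1}. This gives ($\alpha$).

Up to a shift, the complex in ($\beta$) is the direct image under the proper map $\bar Y\times\Gm\to V$ of the extension by zero $\mathcal G$ of $\cL_\psi(af)\otimes\cL_\chi(g)$. Near a given point choose \'etale coordinates $z_1,\dots,z_j$ relative to $V$ in which $E$ is a union of coordinate hyperplanes. Each $g_i$ is a unit times a monomial, and the Kummer sheaf of a unit is \'etale locally trivial. If $f$ is finite at the point, $\cL_\psi(af)$ is \'etale locally trivial too. If not, $af$ is a unit times $\prod z_i^{-n_i}$, where some $n_i$ is positive and prime to $p$ and $z_i$ vanishes at the point. We can then absorb the unit into $z_i$ \'etale locally. So $\mathcal G$ is \'etale locally pulled back from $\bA^j_{\bar k}$ by the coordinates. It is thus universally locally acyclic over $V$, and its proper direct image is lisse \cite[Th. finitude, 2.16 and Appendice]{D1}. This gives ($\beta$).

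Both properties pass to direct summands. Since $Y$ is smooth over $k$ and proper over $U\times\bA^1\times T$, (S1) shows that they hold for every geometric constituent of the direct image. Rule (i) gives a distinguished triangle of direct images with compact support, and rule (ii) gives a direct summand. So every geometric constituent of $h_!\Ql$, and hence of $K$, comes from a model.

Let $P$ be a constituent of $K$, of weight $W$. It is geometrically semisimple, so it satisfies ($\alpha$) and ($\beta$). The map $\pr$ is affine. By ($\alpha$), Artin's vanishing theorem and \cite{D2}, the complex $\pr_!(P\otimes\cL_\chi)$ is perverse and pure of weight $W$. By (S2),
\[
\pr_!(\FT(P)\otimes\cL_\chi)=\FT(\pr_!(P\otimes\cL_\chi))
\]
is perverse and pure of the same weight as $\FT(P)$. By ($\beta$), on $V$ it is a lisse sheaf placed in degree $-\dim V$. The constituents of $\FT(K)|_{V\times T}$ are the nonzero restrictions of the $\FT(P)$, so we are done.

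In case (b) the argument is the same with $\bA^1$, $\cL_\psi$ and $\FT$ omitted. The Frobenius pullback allowed in Lemma \ref{models} is along a universal homeomorphism, and does not affect the conclusion.
\end{proof}

\subsection{Proof of Proposition \ref{key}}\label{proof of key}
Write $t=\sum a_Pt_P$, where the $a_P$ are nonzero integers and the $P$ are pairwise non-isomorphic constituents of the given complexes. Call a perverse sheaf $P$ \emph{negligible} if $\operatorname{Eu}(P|_{\{v\}\times T})=0$ for every $v\in V(\bar k)$. For regular $\chi$, the lisse sheaf attached to $P$ has rank $|\operatorname{Eu}(P|_{\{v\}\times T})|$ at $v$, by (S3). These ranks are bounded independently of $\chi$, and negligible $P$ contribute nothing at regular pairs.

Let $W$ be the largest weight of a non-negligible $P$ in the sum, and put $w=W-d$. Let $t'=\sum' a_Pt_P$, the sum being over the non-negligible $P$ of weight $W$. On regular pairs we have
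\begin{equation}\label{top}
\hat t'=O(Q^{w/2}),\qquad \hat t=\hat t'+O(Q^{(w-1)/2}).
\end{equation}
This proves (1).

\emph{Step 1: finite stabilizers.} The geometric constituents of a simple non-negligible $P$ are Galois conjugate, so each of them is non-negligible. Let $P_1$ be one of them. Suppose it is isomorphic to its translate by an element $\gamma\in T(\bar k)$ of order $e$. As $P_1$ is simple, the isomorphism can be rescaled so that its $e$-th iterate is the identity. So $P_1=\phi^*P_0$ for the \'etale quotient map $\phi:V\times T\to V\times T/\langle\gamma\rangle$. Then $\phi_*P_1$ is a sum of $e$ Kummer twists of $P_0$. By (S3), $e$ divides $\operatorname{Eu}(P_1|_{\{v\}\times T})$ for every $v$. Hence $e$ is bounded, and the stabilizer of $P_1$ in $T(\bar k)$ is finite.

It follows that for all $\gamma$ outside a finite set, no $P$ occurring in $t'$ has a geometric constituent in common with the $\gamma$-translate of any $P'$ occurring in $t'$. For $\gamma\in T(k_n)$ put
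\[
I_n(\gamma)=\sum_{(v,u)\in(V\times T)(k_n)}t'(v,u)\overline{t'(v,\gamma u)}.
\]
By (S4), $I_n(\gamma)=O(Q^{W})$ for all $\gamma$, and $I_n(\gamma)=O(Q^{W-1/2})$ outside the finite set. The constants are uniform in $\gamma$, because the cohomology groups in (S4) are the stalks of a constructible complex on $T$.

\emph{Step 2: irregular characters carry little mass.} View $\nu\in\Sigma$ as a cocharacter of $T$. It has finite kernel. By orthogonality and Step 1,
\[
\sum_v\sum_{\chi^\nu=1}|\hat t'(v,\chi)|^2=(Q-1)^{r-1}\sum_{y\in k_n^\times}I_n(\nu(y))=O(Q^{r+W-1/2}).
\]

\emph{Step 3: the total mass.} The sum of $|\hat t'|^2$ over all pairs is $(Q-1)^rI_n(1)$. By (S4), the Ces\`aro mean of $Q^{-W}I_n(1)$ is $\sum' a_Pa_{P'}\mu_{P,P'}$, where $\mu_{P,P'}$ is the multiplicity of the eigenvalue $1$ of Frobenius on $\Hom_{\bar k}(P,P')$. A Frobenius-invariant homomorphism is defined over $k$ \cite[5.1.2]{BBD}. So $\mu_{P,P'}=0$ for $P\ne P'$, while $\mu_{P,P}\ge1$. Hence $I_n(1)\ge Q^W/2$ for infinitely many $n$.

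For large such $n$, Steps 2 and 3 show that the sum of $|\hat t'|^2$ over regular pairs is $\gg Q^{r+W}=Q^{d+r}Q^w$. There are $O(Q^{d+r})$ terms, and each is $O(Q^w)$. So $\gg Q^{d+r}$ of them are $\gg Q^w$. Together with \eqref{top}, this proves (2). \qed

\section{The optimal stratification}

\begin{thm}\label{main}
Given a character sum $S$ and a cell $\Omega$, one can compute a finite partition of $\Omega$ into cells $\Omega_i$, and numbers $B,d_i,w_i$, satisfying (1) and (2) of Theorem \ref{A}.
\end{thm}
\begin{proof}
Take $B$ as in \S2.2. Let $\Omega=\Omega(V,\Lambda,\Sigma)$ and $r'=r-\operatorname{rank}\Lambda$. We use recursion on $\dim V+r'$, where $\dim$ is the Krull dimension. By primary decomposition we may cut $V$ into pieces and assume that it is integral and affine. Then either (a) $V=U\times\Gm$ with $U$ flat over $\bZ$, or (b) $V$ lies over a prime $p$, in which case we put $U=V$.

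\emph{Step 1: the characters.} Let $\Lambda''$ be the saturation of $\Lambda$, put $e=[\Lambda'':\Lambda]$, and choose a splitting $\bZ^r=\bZ^{r'}\oplus\Lambda''$. Write accordingly
\[
\Gm^r=T'\times T'',\qquad g=(g',g''),\qquad \chi=(\chi',\chi''),\qquad \nu=(\nu',\nu'').
\]
On $\Omega$ we have $\chi''^e=1$.

\emph{Step 2: an open piece.} For each term $S_X$ of $S$, let $X'$ be the finite cover of $X_U=X\times_{\bA^m}U$ obtained by adjoining $e$-th roots of the coordinates of $g''$. In case (b), also adjoin a root of $z^p-z=af$. Map $X_U$ and $X'$ to $\bA^1\times T'$ by $(f,g')$ in case (a), and by $(0,g')$ in case (b).

Apply Lemma \ref{models} to the schemes $X'$. In case (a), also invert the pole orders of $f$ on the models. This replaces $V$ by a dense open $V^\circ$, which is split in case (a). Let $\Sigma'\subset\bZ^{r'}-\{0\}$ consist of the nonzero vectors $\operatorname{ord}_{E_i}(g')$ and the nonzero vectors $e\nu'$ with $\nu\in\Sigma$. Let $\Omega^\circ\subset\Omega$ be the cell on which $(x,a)\in V^\circ(k)$ and $\chi'$ is regular for $\Sigma'$.

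In case (a), apply Theorem \ref{exponent}(2) to $\Omega^\circ$, and shrink $V^\circ$ and $\Omega^\circ$ once more by inverting the resulting $N$. In both cases compute $w^\circ=w(S,\Omega^\circ)$. In case (a) we now have $w_p(S,\Omega^\circ)=w^\circ$ for infinitely many $p$. Let $d$ be the dimension of the nonempty fibres of $V^\circ$ over finite fields, and put $d^\circ=d+r'$. Property (1) holds for $(\Omega^\circ,d^\circ,w^\circ)$, by \eqref{growth} and because there are at most $e$ choices of $\chi''$.

\emph{Step 3: the lower bound.} Suppose $w^\circ\neq-\infty$. Let $\omega_0=(k,v_0,\chi_0',\chi_0'')\in\Omega^\circ$ have weight $w^\circ$, where $v_0=(x_0,a_0)$. For every regular pair $(v,\chi')$ over $k_n$, the parameter
\[
\omega(v,\chi')=(k_n,v,\chi',\chi_0''\circ\Nm)
\]
lies in $\Omega^\circ$. Indeed, the conditions from $\Lambda$, and from $\nu\in\Sigma$ with $\nu'=0$, involve only $\chi''$. If $\nu'\ne0$, then $\chi^{e\nu}=\chi'^{e\nu'}\ne1$.

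Let $K$ be the direct image with compact support, from $X_U$ to $U\times\bA^1\times T'$ over $k$, of $\cL_{\chi_0''}(g'')$ in case (a), and of $\cL_\psi(af)\otimes\cL_{\chi_0''}(g'')$ in case (b). Over $\bar k$ it is a summand of the direct image of the constant sheaf on $X'$. By the trace formula, $S_X(\omega(v,\chi'))$ is the Mellin transform of $-t_{\FT(K)}$ in case (a), and of $t_K$ in case (b). By Proposition \ref{adapted}, we may therefore apply Proposition \ref{key} to
\[
\hat t(v,\chi')=S(\omega(v,\chi')).
\]
Let $w$ be the integer it provides. Part (1) of that proposition and \eqref{growth} for $\omega_0$ give $w\ge w^\circ$. Part (2) then gives property (2) for $\Omega^\circ$ in the characteristic of $\omega_0$. In case (a) there are infinitely many choices of this characteristic.

\emph{Step 4: recursion.} The complement $\Omega-\Omega^\circ$ is an explicit finite disjoint union of cells. In each of them, either $V$ is replaced by a proper closed subscheme, or $\Lambda$ is enlarged by an element of $\Sigma'$. So $\dim V+r'$ decreases, and the recursion ends.
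\end{proof}

For $w\in\bZ\cup\{-\infty\}$, let $\delta(S,w)$ be the infimum of the real numbers $\delta$ such that, for some constant $A$, the number of parameters over $\bF_q$ with $|S|>Aq^{w/2}$ is $O(q^\delta)$. Define $\delta_\infty(S,w)$ in the same way, but allowing finitely many characteristics to be discarded.

\begin{corollary}\label{dimension}
The numbers $\delta(S,w)$ and $\delta_\infty(S,w)$ lie in $\bZ\cup\{-\infty\}$ and are computable. Each is realized by a computable finite union of cells, outside which $|S|\le Bq^{w/2}$ (in the second case, in all but a computable finite set of characteristics).
\end{corollary}
\begin{proof}
By (1) and (2) of Theorem \ref{A}, $\delta(S,w)=\max\{d_i:w_i>w\}$. The same formula, taken over the cells which are not vertical, gives $\delta_\infty(S,w)$.
\end{proof}

\section{The optimal constant}
In this section $\Omega$ is a cell with $w(S,\Omega)\ne-\infty$, and $C(S,\Omega)$ is the constant of Theorem \ref{B}. For a divisor $D=\sum m_\alpha[\alpha]$ on $\bC^\times$ we write $p_j(D)=\sum m_\alpha\alpha^j$. The unit circle is denoted by $\mathbb T$.

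\begin{thm}\label{constant}
The number $C(S,\Omega)$ is algebraic, and can be computed to any given precision.
\end{thm}
\begin{proof}
Replacing $S$ by $|S|^2$ doubles the exponent and squares the constant. So we may assume that $S$ is real and that $w(S,\Omega)=2v$ is even. Take $B$ as in \S2.2 and put $J=4B$. For $\omega\in\Omega$ define
\[
D^{\mathrm{top}}(\omega)=\sum_{|\alpha|=q^v}m_\alpha[\alpha/q^v],\qquad s(\omega)=\big(q^{-jv}S(\omega^{(j)})\big)_{1\le j\le J}.
\]
Since $S$ is real, $D^{\mathrm{top}}(\omega)$ is stable under complex conjugation. With $\mathbf p=(p_1,\dots,p_J)$ we have, uniformly on $\Omega$,
\begin{equation}\label{approx}
s(\omega)=\mathbf p(D^{\mathrm{top}}(\omega))+O(q^{-1/2}).
\end{equation}
Every $z\in\mathbb T^B$ is a limit of powers $z^n$ with $n\to\infty$. So for each $\omega$,
\begin{equation}\label{recur}
s(\omega^{(n)})\to\mathbf p(D^{\mathrm{top}}(\omega))\quad\text{along a sequence }n\to\infty .
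\end{equation}
Let $\cK\subset\bR^J$ be the closure of the set of vectors $\mathbf p(D^{\mathrm{top}}(\omega))$. By \eqref{approx} and \eqref{recur},
\[
C(S,\Omega)=\max_{y\in\cK}|y_1|.
\]
Enumerating the parameters therefore gives lower bounds which converge to $C(S,\Omega)$.

\emph{Algebraicity.} For $\epsilon\in\{0,\pm1\}^B$ and $z\in(\bC^\times)^B$ put $D_\epsilon(z)=\sum\epsilon_i[z_i]$. Let $K_\epsilon$ be the closure of the set of $z\in\mathbb T^B$ such that $D_\epsilon(z)=D^{\mathrm{top}}(\omega)$ for some $\omega\in\Omega$. It is stable under positive powers, because $\Omega$ is stable under field extension. By Lemma \ref{subgroups} below, $K_\epsilon$ is a finite union of closed subgroups. Hence
\begin{equation}\label{union}
\cK=\bigcup\mathbf p(D_\epsilon(H))
\end{equation}
for finitely many pairs $(\epsilon,H)$, with $H\subset\mathbb T^B$ a closed subgroup. So $\cK$ is compact and semialgebraic over $\bQ$, and $C(S,\Omega)$ is algebraic.

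\emph{Equations for $\cK$.} Let $\Phi\in\bZ[y_1,\dots,y_J]$. By \eqref{approx} and \eqref{recur}, $\Phi$ vanishes on $\cK$ if and only if $\Phi(s(\omega))=O(q^{-1/2})$ on $\Omega$. Lemma \ref{extension} gives a polynomial $R$, nonzero at prime powers, such that $S_\Phi=R(q)\Phi(s(\omega))$ is a character sum. The condition becomes $w(S_\Phi,\Omega)<2\deg R$, which is decidable by Theorem \ref{exponent}. So we can list all integer polynomials $\Phi_1,\Phi_2,\dots$ vanishing on $\cK$. Let $Z\subset\bC^J$ be their zero set.

Let $\cW$ be the set of real vectors of the form $\mathbf p(D_\epsilon(z))$, with $\epsilon$ arbitrary and $z\in\mathbb T^B$. It is an explicit compact semialgebraic set containing $\cK$. We claim that
\begin{equation}\label{claim}
Z\cap\cW=\cK .
\end{equation}
Granting this, compute by Tarski's algorithm the numbers
\[
C_i=\max\{|y_1|:\ y\in\cW,\ \Phi_1(y)=\dots=\Phi_i(y)=0\}.
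\]
They are upper bounds for $C(S,\Omega)$. By Hilbert's basis theorem and \eqref{claim} they are eventually equal to it. We stop when the upper and lower bounds are close enough.

\emph{Proof of \eqref{claim}.} For $(\epsilon,H)$ in \eqref{union}, let $H_\bC\subset(\bC^\times)^B$ be the Zariski closure of $H$. It is defined by the same monomial equations as $H$. The identities $p_{-j}(D_\epsilon(z))=p_j(D_\epsilon(z))$ hold on $H$, and so on $H_\bC$. The Zariski closure of $\mathbf p(D_\epsilon(H_\bC))$ is defined over $\bQ$, and equals its closure in the usual topology. So $Z$ lies in the union of these closures.

Let $y\in Z\cap\cW$, and write $y=\mathbf p(D)$ with $D$ supported on at most $B$ points of $\mathbb T$. As $y$ is real, $p_{-j}(D)=p_j(D)$ for $1\le j\le J$. Hence there are a pair $(\epsilon,H)$ and a sequence of points $z\in H_\bC$ with $p_j(D_\epsilon(z))\to p_j(D)$ for $1\le|j|\le J$. The points $(z_i/|z_i|)_i$ lie in $H$, and we may assume that they converge to some $u\in H$. Lemma \ref{limit} below gives $D=D_\epsilon(u)$. Thus $y\in\cK$.
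\end{proof}

By \eqref{approx} we have $|S|\le(C(S,\Omega)+O(q^{-1/2}))\,q^{w/2}$ on $\Omega$. One cannot decide whether the error term is needed.

\begin{thm}\label{undecidable}
No algorithm decides whether $|S|\le C(S,\Omega)q^{w(S,\Omega)/2}$ on $\Omega$. This remains true if $\Omega$ is the set of all parameters, $S$ involves no characters, and $C(S,\Omega)=1$.
\end{thm}
\begin{proof}
Put $A(x_1,x_2)=q-\#\{(y,z):z^2=y^3+x_1y+x_2\}$. This is an integer with $|A|\le q$. By Deuring's theorem \cite{Deu}, over $\bF_p$ with $p>3$ it takes every integer value of absolute value less than $2\sqrt p$. Given $F\in\bZ[t_1,\dots,t_s]$, let $A_1,\dots,A_s$ be copies of $A$ in disjoint variables. Compute $v\ge1$ such that $F(A_1,\dots,A_s)^2\le q^{v-1}$ always, and put
\[
S=q^v+1-F(A_1,\dots,A_s)^2 .
\]
Its exponent is $2v$ and its constant is $1$. The inequality $|S|\le q^v$ holds everywhere if and only if $F$ has no integer zero. This is undecidable \cite{M}.
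\end{proof}

\subsection{Two lemmas on tori}
The first lemma is due to Lawrence \cite{L}. We include a short proof.

\begin{lemma}\label{subgroups}
A closed subset $K\subset\mathbb T^B$ which is stable under $z\mapsto z^n$ for all $n\ge1$ is a finite union of closed subgroups.
\end{lemma}
\begin{proof}
The closure of the set of positive powers of a point is a subgroup. So $K$ is the union of the set $\mathcal H$ of closed subgroups which it contains. The set $\mathcal H$ is compact in the Hausdorff metric. Let $H\in\mathcal H$ be the common kernel of characters $\lambda_1,\dots,\lambda_s$. If $H'$ is close to $H$, each $\lambda_i(H')$ is a subgroup of $\mathbb T$ close to $1$, hence trivial. So $\{H'\in\mathcal H:H'\subset H\}$ is a neighbourhood of $H$. Finitely many of these neighbourhoods cover $\mathcal H$.
\end{proof}

\begin{lemma}\label{limit}
Let $D$ be a divisor supported on at most $B$ points of $\mathbb T$. Suppose that along a sequence of points $z\in(\bC^\times)^B$ we have $p_j(D_\epsilon(z))\to p_j(D)$ for $1\le|j|\le4B$, and $z_i/|z_i|\to u_i$ for all $i$. Then $D=D_\epsilon(u)$.
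\end{lemma}
\begin{proof}
Pass to a subsequence along which all ratios of the numbers $1,|z_1|,\dots,|z_B|$ converge in $[0,\infty]$. Put $i$ and $i'$ in the same class if $|z_i/z_{i'}|$ has a finite nonzero limit. Let $I_0$ be the class, possibly empty, of the $i$ for which $|z_i|$ has a finite nonzero limit.

Fix a class $I$. Put $\rho=1$ if $I=I_0$, and otherwise put $\rho=|z_{i}|$ for some $i\in I$. Set $y_i=z_i/\rho$ for all $i$. For $i\in I$, the number $y_i$ tends to a limit $\eta_i\in\bC^\times$ with $\eta_i/|\eta_i|=u_i$. The other $y_i$ tend to $0$ or $\infty$. The Laurent polynomial
\[
L(t)=\prod_{y_i\to\infty}(1-t/y_i)\prod_{y_i\to0}(1-y_i/t)=\sum_{|h|\le B}L_ht^h
\]
tends to $1$ coefficientwise and vanishes at the $y_i$ with $i\notin I$. Therefore
\[
\sum_hL_h\,\rho^{-j-h}\,p_{j+h}(D_\epsilon(z))=\sum_{i\in I}\epsilon_iy_i^jL(y_i)\longrightarrow\sum_{i\in I}\epsilon_i\eta_i^j .
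\]
For $B<j\le3B$, the left side tends to $p_j(D)$ if $I=I_0$, and to $0$ if $\rho\to\infty$. For $-3B\le j<-B$, it tends to $0$ if $\rho\to0$. By the Vandermonde determinant, a divisor supported on at most $2B$ points is zero if $2B$ consecutive power sums vanish. So $\sum_{i\in I}\epsilon_i[\eta_i]$ equals $D$ for $I=I_0$, and is zero for the other classes. Push these equalities forward along $t\mapsto t/|t|$ and add them.
\end{proof}

\end{document}
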